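\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key-Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Tr}{Tr}
\def\bar{\overline}

\begin{document}

\title[The first slope in characteristic 2]
{The first slope of hyperelliptic curves in characteristic 2:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Scholten
and Zhu. For a curve $y^2-y=\sum_{r=1}^{2g+1}c_rx^r$ of genus $g$ over
$\bar\F_2$, the theorem bounds the first Newton slope below by $1/h$,
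where $h=\lfloor\log_2(g+1)\rfloor+1$, and gives conditions for equality.
It implies that a hyperelliptic curve over $\bar\F_2$ of genus
$2^n-1\geq3$ is never supersingular.

We conjugate Dwork's matrix by the diagonal matrix with entries
$2^{\lfloor\log_2i\rfloor/h}$. The result is divisible by $2^{1/h}$, and
the quotient reduces to the matrix of a directed graph with at most two
cycles. These cycles give the theorem. They also give Blache's formula
for the multiplicity of the slope $1/h$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Curves are understood to be smooth, projective and geometrically
integral. If $X$ is a curve of genus $g$ over $\F_q$, where $q=2^\nu$,
we write the numerator of its zeta function as
$L(T)=\prod_\alpha(1-\alpha T)$, with $2g$ reciprocal roots
$\alpha\in\bar\Q_2$. Thus
\begin{equation}\label{E:count}
\#X(\F_{q^m})=q^m+1-\sum_\alpha\alpha^m\qquad(m\geq1).
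\end{equation}
The {\em slopes} of $X$ are the numbers $\ord_2(\alpha)/\nu$. They depend
only on the curve over $\bar\F_2$, and $\NP_1(X)$ denotes the smallest of
them. The $2$-rank of $X$ is the number of slopes equal to $0$, and $X$
is {\em supersingular} when all slopes equal $1/2$.

For $g\geq1$ put $d=2g+1$ and $h=\lfloor\log_2(g+1)\rfloor+1$. Then
\begin{equation}\label{E:range}
h\geq2,\qquad 2^h-1\leq d\leq2^{h+1}-3,
\end{equation}
and $d=2^{h+1}-3$ exactly when $g=2^h-2$. We consider the curves of genus
$g$ over $\bar\F_2$ with an affine equation
\begin{equation}\label{E:curve}
y^2-y=f(x)=\sum_{r=1}^{d}c_rx^r,\qquad c_d=1,
\end{equation}
and we set $c_r=0$ for $r>d$. Our aim is a short proof of the following
result, which is \cite[Theorem~1.1]{SZ}. It is stated there for $g\geq3$;
our argument applies to all $g\geq1$.

\begin{theorem}[Scholten--Zhu]\label{T:main}
The curve $X$ defined by \eqref{E:curve} has the following properties.
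\begin{enumerate}
\item[(I)] Its first slope satisfies $\NP_1(X)\geq1/h$.
\item[(II)] For $g<2^h-2$, equality holds whenever $c_{2^h-1}\neq0$.
\item[(III)] For $g=2^h-2$, equality holds whenever at least one of
$c_{2^h-1}$ and $c_{3\cdot2^{h-1}-1}$ is nonzero.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{section3}. When $g+1$ is a power of
$2$, the coefficient $c_{2^h-1}$ is the leading one. This leads to the
next theorem \cite[Theorem~1.2]{SZ}, whose deduction is recalled in
Section~\ref{section4}. The case of genus $3$ is due to Oort~\cite{Oort}.

\begin{theorem}[Scholten--Zhu]\label{T:ss}
A hyperelliptic curve over $\bar\F_2$ whose genus is $2^n-1$, with
$n\geq2$, is not supersingular.
\end{theorem}

With no further work, our proof also gives the refinement in
\cite[Theorem~1]{B4}. In particular, the conditions in (II) and (III) are
necessary.

\begin{theorem}[Blache]\label{T:mult}
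The number of slopes of the curve \eqref{E:curve} that equal $1/h$ is
$$
\mu=\begin{cases}
2h&\text{if $g=2^h-2$ and $c_{3\cdot2^{h-1}-1}\neq0$},\\
h&\text{if the first case does not apply and $c_{2^h-1}\neq0$},\\
0&\text{otherwise}.
\end{cases}
$$
\end{theorem}

The original proof of Theorem~\ref{T:main} starts from a slope criterion
in \cite{SZ2}, which rests on the action of Verschiebung on de Rham
cohomology and on Katz's sharp slope estimate \cite{Katz}. The criterion
is then checked by a study of binary digits in ``$2$-adic boxes'' and by
two sequences of auxiliary slopes tending to $1/h$. Blache approached the
problem through Dwork's trace formula \cite{B2}, \cite{B4}. His proof of
Theorem~\ref{T:mult} combines the theory of $p$-density \cite{B1}, a
general congruence for $L$-functions \cite{B3}, and a classification of
the minimal irreducible solutions of certain congruences modulo $2^n-1$.
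Moore and Zhu \cite{MZ} also use Dwork's theory, together with a study of
carry-free products. Their theorem includes the known digit-sum bound,
which gives (I). It gives equality when $2^h-1$ is the only exponent of
$f$ with binary digit sum $h$, and this suffices for Theorem~\ref{T:ss}.

We follow Blache in starting from the trace formula. The small matrix and
the congruence that we reach in Section~\ref{section3} are essentially
those of \cite[Section~3.1]{B4}. What is new is the passage between the
two, Key-Lemma~\ref{L:key}: after rescaling by the weight
$\lfloor\log_2i\rfloor$, it is enough to estimate each entry of Dwork's
matrix separately, using only the degree of $f$. No digit sums, densities,
estimates of minors or cohomology are needed. Diagonal rescaling itself
is classical, both in Dwork's theory, where weights linear in $i$ give the
Hodge bound, and in the use of potentials to bound cycle means in a
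weighted graph. A related estimate with linear weights, for degree less
than the characteristic, appears in \cite[Lemma~5.1]{SX}.

We include a proof of the trace formula in the form we need. The only
results quoted in the proofs of Theorems~\ref{T:main} and~\ref{T:mult}
are therefore \eqref{E:count} and the integrality of the Artin--Hasse
series.

\section{$2$-adic matrix analysis}\label{section2}

Choose $q=2^\nu$ with $f\in\F_q[x]$. Let $W$ be the Witt ring of $\F_q$,
let $\sigma$ be its Frobenius automorphism, and let $a_r\in W$ be the
Teichm\"uller lift of $c_r$. Put $R=W[\pi]$, where $\pi^h=2$. This is a
complete discrete valuation ring with uniformizer $\pi$ and residue field
$\F_q$. Extend $\sigma$ by $\sigma(\pi)=\pi$. For a square matrix $A$
over $R$ or $\F_q$, write
$$
D(A;T)=\det\bigl(1-TAA^\sigma\cdots A^{\sigma^{\nu-1}}\bigr).
$$

The Artin--Hasse series $E(z)=\exp\bigl(\sum_{k\geq0}z^{2^k}/2^k\bigr)$
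lies in $1+z+z^2\Z_2[[z]]$ (see \cite[Chapter~IV]{Koblitz}). So $E(z)-1$
has a compositional inverse in $z+z^2\Z_2[[z]]$. The value of this
inverse at $-2$ is an element $\gamma\in\Z_2$ with $E(\gamma)=-1$ and
$\gamma\equiv2\bmod4$. Define
$$
F(x)=\prod_{r=1}^dE(\gamma a_rx^r)=\sum_{r\geq0}F_rx^r\in W[[x]],
$$
and put $F_r=0$ for $r<0$. When the product is expanded in powers of
$\gamma$, the coefficient of $\gamma^k$ is a polynomial in $W[x]$ of
degree at most $kd$, equal to $\sum a_rx^r$ for $k=1$. Hence
\begin{equation}\label{E:F}
F_0=1,\qquad F_r\equiv2a_r\bmod4\quad\text{and}\quad
\ord_2(F_r)\geq r/d\qquad(r\geq1).
\end{equation}

The first lemma is Dwork's trace formula \cite{Dwork}, written with
finite matrices. The argument is the standard one; compare
\cite[Section~5]{SX}.

\begin{lemma}\label{L:trace}
Let $A_N=(F_{2j-i})_{1\leq i,j\leq N}$. Then, coefficient by coefficient,
$$
(1-qT)L(T)=\lim_{N\to\infty}\frac{D(A_N;T)}{D(A_N;qT)}.
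$$
\end{lemma}

\begin{proof}
Fix $m\geq1$, put $n=\nu m$, and let $\Tr$ be the trace from $\F_{2^n}$
to $\F_2$. If $u$ is the Teichm\"uller lift of $\bar u\in\F_{2^n}$, then
$\tau=\sum_{k=0}^{n-1}u^{2^k}$ lies in $\Z_2$ and lifts $\Tr\bar u$.
Taking logarithms and using $u^{2^n}=u$, we find
$\prod_{k=0}^{n-1}E(zu^{2^k})=E(z)^\tau$. At $z=\gamma$ the right side is
$(-1)^{\Tr\bar u}$. Applying this to each $u=a_rt^r$, where $t$ is the
Teichm\"uller lift of $\bar t\in\F_{2^n}$, gives
$$
(-1)^{\Tr f(\bar t)}=\prod_{k=0}^{n-1}F^{\sigma^k}(t^{2^k})
=\sum_{r_0,\ldots,r_{n-1}\geq0}t^{e}\prod_{k=0}^{n-1}\sigma^k(F_{r_k}),
\qquad e=\sum_{k=0}^{n-1}2^kr_k.
$$
Now sum over $\bar t$. There are $1+(-1)^{\Tr f(\bar t)}$ points of
$X(\F_{q^m})$ above $\bar t$, and there is one above $\infty$ because $d$
is odd. By \eqref{E:count}, the left side sums to $-\sum_\alpha\alpha^m$.

On the right, $\sum_tt^e$ equals $q^m$ if $e=0$, equals $q^m-1$ if $e$ is
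a positive multiple of $2^n-1$, and vanishes otherwise. With indices
modulo $n$, the linear system $r_k=2i_{k+1}-i_k$ has the unique solution
$$
i_k=\frac{r_k+2r_{k+1}+\cdots+2^{n-1}r_{k+n-1}}{2^n-1}.
$$
The numerator is congruent to $2^{n-k}e$ modulo $2^n-1$. So the $i_k$ are
positive integers exactly when $e$ is a positive multiple of $2^n-1$. It
follows that
\begin{equation}\label{E:trace}
q^m+\sum_\alpha\alpha^m
=(1-q^m)\sum_{i_0,\ldots,i_{n-1}\geq1}\ \prod_{k=0}^{n-1}
\sigma^k(F_{2i_{k+1}-i_k}).
\end{equation}
All these series converge by \eqref{E:F}. The part of the last sum in
which every $i_k\leq N$ is the trace of
$(A_NA_N^\sigma\cdots A_N^{\sigma^{\nu-1}})^m$. To finish, multiply
\eqref{E:trace} by $-T^m/m$, sum over $m$, and exponentiate.
\end{proof}

We now rescale. For $i,j\geq1$ put
$$
\ell(i)=\lfloor\log_2i\rfloor,\qquad
B_{ij}=\pi^{\ell(i)-\ell(j)-1}F_{2j-i}.
$$

\begin{keylemma}\label{L:key}
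Every $B_{ij}$ lies in $R$, and its reduction modulo $\pi$ is
$$
\bar B_{ij}=\begin{cases}
1&\text{if $i=2j$},\\
c_{2j-1}&\text{if $i=1$ and $2^{h-1}\leq j<2^h$},\\
c_{2^{h+1}-3}&\text{if $i=3$ and $j=2^h$},\\
0&\text{otherwise}.
\end{cases}
$$
\end{keylemma}

\begin{proof}
In the first case $B_{ij}=F_0=1$. In the second and third cases
$\ell(j)-\ell(i)=h-1$, so $B_{ij}=F_{2j-i}/2$, which reduces to
$c_{2j-i}$ by \eqref{E:F}.

Let $(i,j)$ be any other pair. We may assume $F_{2j-i}\neq0$. Then
$2j-i\geq1$ and $k=\ord_2(F_{2j-i})$ is a positive integer. We must show
that $hk+\ell(i)-\ell(j)-1>0$. With $u=2^{\ell(i)}$, this says that
\begin{equation}\label{E:want}
2j<2^{hk}u.
\end{equation}
From \eqref{E:F}, \eqref{E:range} and $i\leq2u-1$ we know that
\begin{equation}\label{E:have}
2j\leq i+kd\leq2u-1+k(2^{h+1}-3).
\end{equation}

If $k\geq2$, then $2k\leq2^{h(k-1)}$, and \eqref{E:have} gives
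$$
2j<\bigl(2+k(2^{h+1}-3)\bigr)u<2^{h+1}ku\leq2^{hk}u.
$$

If $k=1$ and $i=1$, then \eqref{E:have} gives $j<2^h$. As the second case
has been excluded, $j<2^{h-1}$, which is \eqref{E:want}.

If $k=1$ and $i\geq2$, then $u\geq2$, and the right side of
\eqref{E:have} equals
$$
2^hu-(2^h-2)(u-2).
$$
So \eqref{E:want} can fail only if $u=2$ and equality holds throughout
\eqref{E:have}. This forces $i=3$ and $j=2^h$, which is the excluded
third case.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{section3}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:mult}]
Let $\mu$ be the number defined by the three cases in
Theorem~\ref{T:mult}. For $N\geq2^h$ put $B_N=(B_{ij})_{1\leq i,j\leq N}$.
We first show that $D(\bar B_N;T)$ is independent of $N$ and has degree
$\mu$.

Form the directed graph on $\{1,\ldots,N\}$ with an arrow $j\to i$
whenever $\bar B_{ij}\neq0$. By Key-Lemma~\ref{L:key}, an arrow is either
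a doubling $j\to2j$ or ends at $1$ or $3$. A cycle cannot consist of
doublings alone, so it is made of runs of doublings that start at $1$ or
$3$. A run starting at $3$ can be left only by $3\cdot2^{h-2}\to1$. A run
starting at $1$ can be left only by $2^{h-1}\to1$ or by $2^h\to3$. Thus
the only possible simple cycles are
\begin{gather*}
1\to2\to\cdots\to2^{h-1}\xrightarrow{\ c_{2^h-1}\ }1,\\
1\to2\to\cdots\to2^{h}\xrightarrow{\ c_{2^{h+1}-3}\ }3\to\cdots\to
3\cdot2^{h-2}\xrightarrow{\ c_{3\cdot2^{h-1}-1}\ }1.
\end{gather*}
Their lengths are $h$ and $2h$, and each is present exactly when the
coefficients written on it are nonzero. The second contains all vertices
of the first. Also $c_{2^{h+1}-3}\neq0$ if and only if $g=2^h-2$. So the
set $\Sigma$ of vertices lying on a cycle has $\mu$ elements: it is the
vertex set of the longest cycle present, or is empty if there is no
cycle.

Let $M=(\bar B_{ij})_{i,j\in\Sigma}$, which does not depend on $N$.
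Ordering the strongly connected components of the graph makes $\bar B_N$
and all its $\sigma$-conjugates simultaneously block triangular. The
diagonal blocks of $\bar B_N$ are $M$ and zero blocks of size one. Hence
$D(\bar B_N;T)=D(M;T)$, where an empty determinant is $1$. The nonzero
terms in the expansion of $\det M$ correspond to the ways of covering
$\Sigma$ by disjoint cycles, and there is exactly one such way. So $M$
and its conjugates are invertible, and $\deg D(M;T)=\mu$.

It remains to pass to $L(T)$. We have $A_N=\pi\Delta^{-1}B_N\Delta$,
where $\Delta$ is the diagonal matrix with entries $\pi^{\ell(i)}$. Since
$\sigma$ fixes $\pi$, this gives $D(A_N;\pi^{-\nu}T)=D(B_N;T)$, and
Lemma~\ref{L:trace} becomes
$$
\bigl(1-\pi^{\nu(h-1)}T\bigr)L(\pi^{-\nu}T)
=\lim_{N\to\infty}\frac{D(B_N;T)}{D(B_N;qT)}.
$$
The matrix $B_N$ has entries in $R$. Both $D(B_N;qT)$ and
$1-\pi^{\nu(h-1)}T$ are therefore units of $R[[T]]$ congruent to $1$
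modulo $\pi$. We conclude that $L(\pi^{-\nu}T)$ lies in $R[T]$ and that
$$
\prod_\alpha(1-\pi^{-\nu}\alpha T)=L(\pi^{-\nu}T)\equiv D(M;T)\bmod\pi.
$$
Thus the numbers $\pi^{-\nu}\alpha$ are all integral, and exactly
$\deg D(M;T)=\mu$ of them are units. As $\ord_2(\pi^\nu)=\nu/h$, every
slope is at least $1/h$ and exactly $\mu$ slopes equal $1/h$. This proves
(I) and Theorem~\ref{T:mult}. Under the hypotheses of (II) or (III) we
have $\mu>0$, so $\NP_1(X)=1/h$.
\end{proof}

\section{Hyperelliptic supersingular curves}\label{section4}

To deduce Theorem~\ref{T:ss} we need a standard normal form; a more
precise version is \cite[Proposition~4.1]{SZ}.

\begin{proposition}\label{P:form}
A hyperelliptic curve over $\bar\F_2$ of genus $g$ and $2$-rank zero can
be written in the form \eqref{E:curve}.
\end{proposition}

\begin{proof}
By Artin--Schreier theory the curve is given by $y^2-y=f(x)$, where $f$
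is a rational function whose poles all have odd order. These poles are
the branch points of the double cover. By the Deuring--Shafarevich
formula \cite{Subrao}, the $2$-rank is one less than their number. So
there is a single pole, which we move to $\infty$. Then $f$ is a
polynomial of odd degree, and the Riemann--Hurwitz formula gives
$\deg f=2g+1$. Scaling $x$ makes $f$ monic, and adding a constant to $y$
removes the constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ss}]
Suppose $X$ is hyperelliptic and supersingular of genus $g=2^n-1$, with
$n\geq2$. Its $2$-rank is zero, so it has an equation \eqref{E:curve}.
Here $h=n+1$, $g<2^h-2$ and $c_{2^h-1}=c_d=1$. Part (II) of
Theorem~\ref{T:main} gives $\NP_1(X)=1/(n+1)<1/2$, a contradiction.
\end{proof}

\begin{remark}
The results on the dimension of the hyperelliptic supersingular locus in
\cite[Theorems~1.3 and~1.4]{SZ} are applications of Theorem~\ref{T:main}.
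Their deductions in \cite[Section~4]{SZ} use only its statement, and so
apply unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B1} R.~Blache, {\em $p$-Density, exponential sums and
Artin--Schreier curves}, arXiv:0812.3382.

\bibitem{B2} R.~Blache, {\em First vertices for generic Newton polygons,
and $p$-cyclic coverings of the projective line}, arXiv:0912.2051.

\bibitem{B3} R.~Blache, {\em Congruences for $L$-functions of additive
exponential sums}, arXiv:1206.1387.

\bibitem{B4} R.~Blache, {\em First vertices for hyperelliptic curves in
characteristic two}, arXiv:1502.02624.

\bibitem{Dwork} B.~Dwork, {\em On the rationality of the zeta function of
an algebraic variety}, Amer. J. Math. {\bf 82} (1960), 631--648.

\bibitem{Katz} N.~Katz, {\em Slope filtration of $F$-crystals},
Ast\'erisque {\bf 63} (1979), 113--164.

\bibitem{Koblitz} N.~Koblitz, {\em $p$-adic numbers, $p$-adic analysis,
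and zeta-functions}, 2nd ed., Graduate Texts in Mathematics {\bf 58},
Springer, 1984.

\bibitem{MZ} R.~Moore and H.~J.~Zhu, {\em Construction of curves with a
controlled first slope using $p$-symmetric numbers}, arXiv:2411.01832.

\bibitem{Oort} F.~Oort, {\em Hyperelliptic supersingular curves},
Arithmetic algebraic geometry (Texel, 1989), Progr. Math. {\bf 89},
Birkh\"auser, 1991, 247--284.

\bibitem{SZ} J.~Scholten and H.~J.~Zhu, {\em Hyperelliptic curves in
characteristic $2$}, Int. Math. Res. Not. (2002), no.~17, 905--917;
arXiv:math/0012178.

\bibitem{SZ2} J.~Scholten and H.~J.~Zhu, {\em Slope estimates of
Artin--Schreier curves}, Compositio Math. {\bf 137} (2003), 275--292.

\bibitem{SX} X.~Song and W.~Xiong, {\em Wan's conjectures on
non-exceptional polynomials and non-permutation polynomials},
arXiv:2612.20835.

\bibitem{Subrao} D.~Subrao, {\em The $p$-rank of Artin--Schreier curves},
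Manuscripta Math. {\bf 16} (1975), 169--193.

\end{thebibliography}

\end{document}
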